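\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Av}{\mathrm{Av}}
\DeclareMathOperator{\code}{code}

\title{A short proof of logical isomorphism and logical limit laws for small permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markstr\"om and R\"aty recently showed that every small permutation class is logically isomorphic to a regular language and satisfies a first-order convergence law. In this paper we give a short proof of their theorem, including the part for which only a sketch was available.

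The main step is a deletion argument. It shows that every cycle in the minimal automaton of our language passes through a state with closed walks of two consecutive lengths. The automaton itself never has to be described.
\end{abstract}

\section{Introduction}
A bijection between a permutation class and a regular language lets us count the class. If the bijection also translates logical sentences, we can count the members of the class with any given definable property, and ask whether their proportion converges. Markstr\"om and R\"aty~\cite{MR} did this for all small permutation classes. Our aim is to reach the same conclusions by a much shorter route. We first recall the background.

\subsection{Logical limit laws}
We view a permutation as a set with two linear orders. This is the Theory of Two Orders, or $\mathrm{TOTO}$. For uniformly random permutations, the probability of a first-order sentence need not converge~\cite{FW}. Braunfeld and Kukla~\cite{BK} proved convergence for layered permutations and conjectured it for every proper class. It is also known for $\Av(231)$~\cite{ABFN} and $\Av(321)$~\cite{Oz}. For convergence laws for random words with independent letters, see Lynch~\cite{Ly}.

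\subsection{Overview of small permutation classes}
Write $\F_n$ for the members of length $n$ of a class $\F$. The class is \emph{small} if $\limsup|\F_n|^{1/n}<\kappa$, where $\kappa\approx2.2056$ is the real root of $X^3-2X^2-1$. Vatter~\cite{V11} described the structure of these classes, and Albert, Ru\v{s}kuc and Vatter~\cite{ARV} proved that their generating functions are rational. For the related geometric grid classes, a bijection with a regular language was found in~\cite{AABRV} and recast in monadic second-order logic by Braunfeld~\cite{Br}. For classes of polynomial growth, Falgas-Ravry, Markstr\"om, R\"aty and Skerman~\cite{FMRS} have given a short proof of the convergence law. For exponential growth they rely on~\cite{MR}.

\subsection{Contributions of this paper}
We give a new proof of the main theorem of~\cite{MR}.

\begin{thm}\label{thm:main}
For every small permutation class $\F$ there are a regular language $L$ and a length-preserving bijection $f:L\to\F$ such that the following hold.
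\begin{enumerate}
\item For every first-order (respectively, monadic second-order) $\mathrm{TOTO}$ sentence $\Psi$ there is a first-order (respectively, monadic second-order) sentence $\Phi$ on words with
\begin{equation}\label{eq:iso}
w\models\Phi\iff f(w)\models\Psi\qquad\text{for all }w\in L.
\end{equation}
\item Conversely, for every first-order (respectively, monadic second-order) sentence $\Phi$ on words there is a $\mathrm{TOTO}$ sentence $\Psi$ of the same kind satisfying~\eqref{eq:iso}.
\item If $\F$ is infinite, then $|\F_n|=(\alpha+o(1))\beta^nn^c$ for some real $\alpha>0$ and $\beta\geq1$ and some integer $c\geq0$.
\item For every monadic second-order sentence $\Psi$, the generating function of the sets $\F_n^\Psi=\{\sigma\in\F_n:\sigma\models\Psi\}$ is rational.
\item If $\F$ is infinite and $\Psi$ is first-order, then $|\F_n^\Psi|/|\F_n|$ converges as $n\to\infty$.
\end{enumerate}
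\end{thm}

In~\cite{MR} the second part is sketched, and the first-order isomorphism needs a second encoding. Here one bijection serves throughout. The modular convergence law of~\cite{MR} follows from the same proof.

\begin{thm}\label{thm:mod}
Let $\F$ be an infinite small permutation class and let $\Psi$ be a monadic second-order sentence. Then for some $\ell\geq1$ the ratio $|\F_n^\Psi|/|\F_n|$ converges along each residue class modulo $\ell$.
\end{thm}

As in~\cite{MR}, the plan is to encode the class, to exclude periodicity from an automaton for the resulting language, and to apply Perron--Frobenius theory. The second step is the main obstacle. In~\cite{MR} the automata are built explicitly, by recursion. There are two kinds of component, and for each kind a periodic component is enlarged to one of greater spectral radius whose words still inject into the class. A comparison of growth rates then removes the griddings.

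We replace all of this with one observation. Suitably rotated, the label $v$ of a cycle has a first letter $a$ such that the words
\[
xv^Nvy,\qquad xv^Navy,\qquad xv^Nvvy
\]
describe a chain of three gridded permutations. Membership in $\F$ passes down the chain, and minimality of the gridding passes up it. For large $N$ neither property distinguishes the two ends, as both are first-order. So the middle word behaves like the other two, and we get closed walks of lengths $|v|$ and $|v|+1$. This works in every component with a cycle, not just in the dominant ones.

Several other ingredients come from earlier work. The use of strong intervals to get a first-order isomorphism is proposed in~\cite[Section 7.1]{MR}. We record their tree differently, by the standard device of listing the lowest common ancestors of consecutive leaves. Choosing a least gridding is an idea from~\cite{AABRV}, and this choice is expressed logically in~\cite{Br,MR}. Lemma~\ref{lem:eigen} plays the role of a spectral comparison in~\cite[Section 5.1]{MR}, and we prove it by the classical argument of Wielandt~\cite{Wi}. We use Vatter's structure theorem in its full form, whereas~\cite{MR} uses a weaker consequence, and this spares us trace monoids. No result of~\cite{MR} is assumed.

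\section{Preliminaries}
\subsection{Permutations and $\mathrm{TOTO}$}
A permutation is a finite set of points with two linear orders, $<_1$ (left to right) and $<_2$ (bottom to top), taken up to isomorphism. We allow the empty permutation. A \emph{class} is a set of permutations closed under deleting points. It is \emph{finitely based} if it consists of the permutations avoiding some finite set of patterns. A word is a linearly ordered set of positions with a unary predicate for each letter.

First-order formulae quantify over points or positions, and monadic second-order formulae also quantify over sets of them. Throughout, \emph{definable} means first-order definable. A finitely based class is definable, since containing a fixed pattern is a first-order property.

\subsection{Regular languages and automata}
All automata are finite and deterministic, and $qu$ denotes the state reached from $q$ by reading $u$. An automaton is \emph{complete} if $qu$ is always defined. The $(q,q')$ entry of its \emph{transition matrix} is the number of letters $b$ with $qb=q'$. Regular languages have rational generating functions. We also need the following halves of the theorems of B\"uchi--Elgot--Trakhtenbrot and McNaughton--Papert--Sch\"utzenberger; see~\cite{St}.

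\begin{proposition}\label{prop:words}
A language defined by a monadic second-order sentence is accepted by a complete automaton. If the sentence is first-order, the automaton can be chosen so that, for all large $N$, we have $ru^{N+1}=ru^N$ for every state $r$ and every word $u$.
\end{proposition}

The \emph{minimal automaton} of a non-empty regular language $L$ has as states the non-empty sets $x^{-1}L=\{y:xy\in L\}$. The letter $b$ leads from $x^{-1}L$ to $(xb)^{-1}L$ whenever the latter is non-empty. The initial state is $L$, and a state is accepting if it contains the empty word $\varepsilon$. Every state lies on a walk from the initial state to an accepting state.

\subsection{Inflations and substitution trees}
An \emph{interval} of a permutation is a non-empty set of points that are consecutive in both orders. It is \emph{strong} if each interval that meets it contains it or is contained in it. A permutation of length at least $4$ is \emph{simple} if its only intervals are the singletons and the whole set. The \emph{inflation} $\tau[\sigma_1,\dots,\sigma_{|\tau|}]$ is obtained by replacing the $i$-th point of $\tau$ with an interval isomorphic to $\sigma_i$.

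A \emph{substitution tree} is a rooted plane tree in which each inner node either has label $\oplus$ or $\ominus$ and at least two children, or has a simple permutation $\tau$ as its label and exactly $|\tau|$ children. No edge may join two nodes labelled $\oplus$ or two nodes labelled $\ominus$. Such a tree represents a permutation by repeated inflation, where $\oplus$ and $\ominus$ stand for increasing and decreasing permutations. The \emph{depth} of a node is its distance from the root. The following facts are due to Albert and Atkinson~\cite{AA}; for this formulation of the first, see~\cite[Section 3.1]{BMN}.

\begin{proposition}\label{prop:tree}
\begin{enumerate}
\item[(i)] Every non-empty permutation is represented by exactly one substitution tree. The nodes of this tree, viewed as sets of leaves, are the strong intervals of the permutation.
\item[(ii)] A class with finitely many simple permutations is finitely based.
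\end{enumerate}
\end{proposition}

Let $k\geq1$, and let $\U_{0,k}$ be the class of permutations of length at most $1$. Let $\U_{d+1,k}$ be the class of inflations $\tau[\sigma_1,\dots,\sigma_{|\tau|}]$ in which $\tau$ is monotone or has length at most $k$, and each $\sigma_i$ lies in $\U_{d,k}$.

\begin{lem}\label{lem:height}
The tree of a non-empty member of $\U_{d,k}$ has height at most $dk$, and its simple labels have length at most $k$. The class $\U_{d,k}$ is finitely based.
\end{lem}
\begin{proof}
To obtain the tree of $\tau[\sigma_1,\dots,\sigma_{|\tau|}]$, replace the leaves of the tree of $\tau$ with the trees of the $\sigma_i$, and contract each edge joining two $\oplus$-nodes or two $\ominus$-nodes. If $\tau$ is monotone or $|\tau|\leq k$, its tree has height at most $k$ and simple labels of length at most $k$. The first claim follows by induction on $d$. A simple permutation labels the root of its own tree, so Proposition~\ref{prop:tree}(ii) gives the second.
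\end{proof}

\subsection{Grid classes}
Let $M$ be a finite grid in which some cells are assigned a permutation class. An \emph{$M$-gridding} of a permutation gives each point a column number and a row number, weakly increasing along $<_1$ and $<_2$ respectively. The points in each assigned cell must form a member of its class, and the other cells must be empty.

We can now state Vatter's results \cite[Theorems 5.4 and 6.2]{V11}; see also \cite[Theorem 8.4]{ARV}.

\begin{proposition}[Vatter]\label{prop:vatter}
Every small class $\F$ is finitely based. Moreover, there are $d,k\geq1$ and a grid $M$ such that every member of $\F$ has an $M$-gridding, and the assigned cells of $M$ split into \emph{pieces} as follows. No row or column meets two pieces, and each piece is either
\begin{enumerate}
\item[(a)] a \emph{pair} of cells in a common row or column, each assigned $\Av(21)$ or $\Av(12)$; or
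\item[(b)] a \emph{single cell}, assigned $\U_{d,k}$.
\end{enumerate}
\end{proposition}

In~\cite{ARV} the single cells carry subclasses of $\U_{d,k}$, built from monotone permutations and short oscillations. Enlarging the class of a cell destroys no gridding.

From now on we fix $\F$, $d$, $k$ and $M$ as in Proposition~\ref{prop:vatter}. A \emph{gridded permutation} is a permutation with an $M$-gridding, given by a unary predicate for each cell. Let $\F^\#$ be the set of gridded permutations whose underlying permutation is in $\F$. It is closed under deleting points. It is also definable, because $\F$ and the classes of the cells are finitely based.

\section{Encoding small permutation classes}
\subsection{Construction}
Fix an order of the pieces. We read the points of a gridded permutation $\pi$ one piece after another. A pair in a common row is read from bottom to top, and every other piece is read from left to right. The word $\code(\pi)$ has one letter for each point, in this order. A point $p$ in the cell $C$ gets the following letter.
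\begin{enumerate}
\item[(i)] If $C$ belongs to a pair, or $p$ is the leftmost point of $C$, the letter is $C$.
\item[(ii)] Otherwise, consider the substitution tree of the points in $C$, and take the lowest common ancestor of $p$ and its left neighbour. If this node has depth $h$ and label $\tau$, the letter is the triple $(C,h,\tau)$. We call $h$ and $\tau$ the depth and the label of the triple.
\end{enumerate}
The alphabet is finite by Lemma~\ref{lem:height}. For example, a single cell $C$ containing $2135746=123[21,1,2413]$ contributes
\[
C\;(C,1,\ominus)\;(C,0,\oplus)\;(C,0,\oplus)\;(C,1,2413)\;(C,1,2413)\;(C,1,2413).
\]

We identify the points of $\pi$ with the positions of $\code(\pi)$. Two neighbouring points of a single cell lie in a common node of depth $h$ exactly when the letter of the second has depth at least $h$. Since no piece begins with a triple, the trees can be read from the word as follows.
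\begin{itemize}
\item[$(*)$] The inner nodes of depth $h$ correspond to the maximal runs of consecutive triples of depth at least $h$. The node consists of the run and the position just before it. The triples of depth exactly $h$ in the run carry the label of the node, and they mark the first points of all its children except the first child.
\end{itemize}

\subsection{Establishing logical correspondences}

\begin{lem}\label{lem:interpret}
\begin{enumerate}
\item[(i)] There are first-order formulae which define, in every gridded permutation $\pi$, the order and the letters of $\code(\pi)$.
\item[(ii)] There are first-order formulae which define, in every word $\code(\pi)$, the cells and the two orders of $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Only the triples need attention. An interval of a cell is specified by its leftmost and rightmost points, so a first-order formula can quantify over intervals and say that an interval is strong. By Proposition~\ref{prop:tree}(i) it can therefore speak about the nodes of the tree and their children. The lowest common ancestor of two points is the smallest node containing both. It has depth $h$ if exactly $h$ nodes properly contain it. Its label is $\oplus$ (or $\ominus$) if the two orders agree (or disagree) on any two points from different children. Its label is the simple permutation $\tau$ if it has $|\tau|$ children and their first points form the pattern $\tau$. For a fixed triple, all these conditions are first-order.

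(ii) The cell of a point is part of its letter. This determines $<_1$ between different columns and $<_2$ between different rows, so it remains to work inside one piece. In a pair with a common column, $<_1$ is the reading order. Within either of its cells, $<_2$ is the reading order or its reverse, according to the direction of the cell. Pairs with a common row are symmetric.

In a single cell, $<_1$ is the reading order. Let $p<_1q$, and let $(C,h,\tau)$ be a letter of least depth among the positions in $(p,q]$. By $(*)$, the points $p$ and $q$ lie in different children of a node of depth $h$ with label $\tau$. Thus $p<_2q$ if $\tau=\oplus$, and $q<_2p$ if $\tau=\ominus$. If $\tau$ is simple, then $p<_2q$ exactly when $\tau(i)<\tau(j)$, where $p$ lies in the $i$-th child and $q$ in the $j$-th. By $(*)$ we find $i$ and $j$ by counting triples of depth $h$ from the start of the run. This is first-order because $i,j\leq k$.
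\end{proof}

\begin{cor}\label{cor:image}
The map $\code$ is injective. If $\mathcal X$ is a definable set of gridded permutations, then $\code(\mathcal X)$ is a definable language.
\end{cor}
\begin{proof}
Injectivity follows from Lemma~\ref{lem:interpret}(ii). On the positions of an arbitrary word $w$, the formulae of (ii) define some structure $\pi_w$. We have $w\in\code(\mathcal X)$ if and only if $\pi_w\in\mathcal X$ and the formulae of (i), evaluated in $\pi_w$, return the order and the letters of $w$. Substituting the formulae of (ii) turns both conditions into first-order sentences about $w$.
\end{proof}

\subsection{Restricting to a bijection}
Given a gridding, list the column numbers of the points from left to right, and then their row numbers from bottom to top. The \emph{greedy} gridding of a permutation is its $M$-gridding with the lexicographically least list. A gridded permutation is \emph{greedy} if it carries this gridding. A \emph{leader} is a point that is leftmost in its column or lowest in its row.

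\begin{lem}\label{lem:greedy}
\begin{enumerate}
\item[(i)] There are first-order formulae which define, in every $\sigma\in\F$, the cells of its greedy gridding.
\item[(ii)] Let $\pi'$ be obtained from a gridded permutation $\pi$ by deleting points that are not leaders. If $\pi'$ is greedy, then so is $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) There are finitely many choices for the set of non-empty rows and columns. Given this set, a gridding is defined by the first point of each of them, and these are boundedly many points. So a first-order formula can quantify over $M$-griddings. It can also compare two of them at the first entry where their lists differ.

(ii) Suppose that another gridding of the same permutation has a smaller list. Say that the first difference is in the column number of $p$, which is $i$ in $\pi$ and less than $i$ in the other gridding. The points to the left of $p$ have the same column numbers in both griddings, so these numbers are less than $i$. Hence $p$ is a leader of $\pi$. The same reasoning applies if the first difference is in the row number of $p$. In either case $p$ belongs to $\pi'$. Restricting the other gridding to the points of $\pi'$ therefore gives a smaller list than that of $\pi'$, a contradiction.
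\end{proof}

Define
\[
K=\code(\F^\#)\qquad\text{and}\qquad L=\{\code(\pi):\pi\in\F^\#\text{ is greedy}\}\subseteq K.
\]
Both languages are definable, by Corollary~\ref{cor:image} and Lemma~\ref{lem:greedy}(i). Let $f:L\to\F$ send $\code(\pi)$ to the permutation underlying $\pi$. This is a length-preserving bijection.

\section{Aperiodicity of the minimal automaton}
In this section $\F$ is infinite and $\A$ is the minimal automaton of $L$.

\subsection{Finding closed walks of consecutive lengths}

\begin{definition}
A non-empty word is \emph{flat} if either
\begin{enumerate}
\item[(a)] all its letters are cells of the same pair; or
\item[(b)] all its letters are triples, and the first has least depth and has label $\oplus$ or $\ominus$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:delete}
Let $v$ be a flat word with first letter $a$, and let $(z,z')$ be either $(v,a)$ or $(a,\varepsilon)$. If $\code(\pi)=xvzvy$, then by deleting points of $\pi$ that are not leaders we can obtain $\pi'$ with $\code(\pi')=xvz'vy$.
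\end{lem}
\begin{proof}
Delete the points of $z$ that come after its prefix $z'$.

In case (a) no remaining letter changes. Each deleted point shares its cell with a point in each of the two neighbouring copies of $v$. The cell is monotone, so the deleted point lies between these two in both orders and is not a leader.

In case (b), let $h$ be the depth of $a$. By $(*)$, the points of $vzv$ lie in one node $X$ of depth $h$, labelled $\oplus$ or $\ominus$, and each of the three factors begins at the first point of a child of $X$. So the points of $z$ make up some consecutive children of $X$, including neither the first nor the last. They lie between the first and the last child in both orders, so they are not leaders.

Replace these children by one leaf if $z'=a$, and remove them if $z'=\varepsilon$. As $X$ keeps at least two children, the result is a substitution tree, and it is the tree of the points left in the cell. The remaining inner nodes keep their depths and labels. The point of $z'$, if any, and the first point of the second $v$ still begin children of $X$ other than the first, so their letter is still $a$. Every other remaining point with a triple keeps its left neighbour and their lowest common ancestor. Hence $\code(\pi')=xvz'vy$.
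\end{proof}

By Proposition~\ref{prop:words} we may fix $N\geq1$ so that replacing a factor $u^N$ with $u^{N+1}$ never affects membership in $K$ or in $L$. The next lemma is the key step.

\begin{lem}\label{lem:sandwich}
Let $v$ be a flat word with first letter $a$. Then for all words $x$ and $y$,
\[
xv^{N}vy\in L\iff xv^Navy\in L.
\]
\end{lem}
\begin{proof}
Put $w_0=xv^Nvy$, $w_1=xv^Navy$ and $w_2=xv^Nvvy$. Since $\F^\#$ is closed under deleting points, Lemma~\ref{lem:delete} and the choice of $N$ give
\[
w_2\in K\implies w_1\in K\implies w_0\in K\implies w_2\in K.
\]
If none of the three words is in $K$, then none is in $L$. Otherwise $w_2\in K$, and Lemma~\ref{lem:delete} gives $\pi_2,\pi_1,\pi_0\in\F^\#$ with $\code(\pi_i)=w_i$, each obtained from the one before by deleting points that are not leaders. As $\code$ is injective, $w_i\in L$ exactly when $\pi_i$ is greedy. Now Lemma~\ref{lem:greedy}(ii) and the choice of $N$ give
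\[
w_0\in L\implies w_1\in L\implies w_2\in L\implies w_0\in L.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:aperiodic}
Every directed cycle of $\A$ passes through a state $q$ such that $qv=q=qav$ for some word $v$ and some letter $a$.
\end{proposition}
\begin{proof}
Let $v$ be the label of the cycle. Every power of $v$ is a factor of a word in $L$. The pieces are read one after another, so all letters of $v$ come from one piece. If this is a pair, then $v$ is flat. If it is a single cell $C$, then $v$ consists of triples, because the letter $C$ occurs at most once in a code. In this case, choose the starting state of the cycle so that the first letter of $v$ has least depth. Applying $(*)$ to $v^k$ shows that this letter carries the label of a node with more than $k$ children. By Lemma~\ref{lem:height} the label is $\oplus$ or $\ominus$, so again $v$ is flat.

Let $q=x^{-1}L$ be the starting state and let $a$ be the first letter of $v$. Lemma~\ref{lem:sandwich} says that $(xv^Nav)^{-1}L=(xv^{N+1})^{-1}L$. Since $qv=q$, this means that $qav=q$.
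\end{proof}

\subsection{Locating the dominant eigenvalues}
Let $A$ be the transition matrix of $\A$ and let $\beta$ be its spectral radius. Since $L$ is infinite, $\A$ contains a cycle, and so $\beta\geq1$.

\begin{lem}\label{lem:eigen}
Let $\B$ be a complete automaton with state set $R$. Suppose that $m,\ell\geq1$ satisfy $ru^{m+\ell}=ru^m$ for all $r\in R$ and all words $u$. If $\lambda$ is an eigenvalue of the transition matrix of $\A\times\B$ and $|\lambda|\geq\beta$, then $\lambda^\ell=\beta^\ell$.
\end{lem}
\begin{proof}
The matrix is block triangular, with one diagonal block on $S\times R$ for each strongly connected component $S$ of $\A$. So $\lambda$ is an eigenvalue of one such block, with a right eigenvector $g$. As $\lambda\neq0$, the component $S$ contains a cycle. By the Perron--Frobenius theorem, the restriction of $A$ to $S$ has a positive right eigenvector $e$, with an eigenvalue $\rho$ satisfying $0<\rho\leq\beta$.

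Put $\varphi(q,r)=g(q,r)/e(q)$, and scale $g$ so that $\max|\varphi|=1$. The eigenvalue equation becomes
\[
\frac{\lambda}{\rho}\,\varphi(q,r)=\sum_{b:\;qb\in S}\frac{e(qb)}{\rho\,e(q)}\,\varphi(qb,rb),
\]
where the weights on the right are positive and sum to $1$. Suppose that $|\varphi(q,r)|=1$. The left side has modulus at least $1$, while the right side is a convex combination of points in the closed unit disc. Hence $|\lambda|=\rho=\beta$, and all these points equal $\zeta\varphi(q,r)$, where $\zeta=\lambda/\beta$. Iterating, we get
\begin{equation}\label{eq:phase}
\varphi(qu,ru)=\zeta^{|u|}\varphi(q,r)\qquad\text{whenever }qu\in S.
\end{equation}
As $S$ is strongly connected, every state of $S$ therefore occurs in a pair with $|\varphi|=1$. So we may take $q$ to be a state given by Proposition~\ref{prop:aperiodic}. If $qu=q$, then $u^m$ and $u^{m+\ell}$ lead from $(q,r)$ to the same state, and \eqref{eq:phase} gives $\zeta^{\ell|u|}=1$. Taking $u=v$ and $u=av$ yields $\zeta^\ell=1$.
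\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The language $L$ is definable, and hence regular. By Lemma~\ref{lem:interpret}(ii), fixed first-order formulae define the two orders of $f(w)$ in every $w\in L$. By Lemmas~\ref{lem:greedy}(i) and~\ref{lem:interpret}(i), fixed first-order formulae define the order and the letters of $w$ in $f(w)$. The two structures have the same underlying set. Substituting these formulae for the atomic ones therefore translates sentences in either direction, and it introduces no set quantifiers. This proves the first two parts.

For the fourth part, let $\Phi$ be the translation of $\Psi$. Then $|\F_n^\Psi|$ counts the words of length $n$ in the language $\{w\in L:w\models\Phi\}$. This language is regular by Proposition~\ref{prop:words}, so its generating function is rational.

Now let $\F$ be infinite and let $\Psi$ be first-order. Let $\B$ be the automaton that Proposition~\ref{prop:words} gives for $\Phi$. Then $|\F_n^\Psi|$ is a fixed sum of entries of the $n$-th power of the transition matrix of $\A\times\B$. By the Jordan normal form, for large $n$ we have
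\begin{equation}\label{eq:jordan}
|\F_n^\Psi|=\sum_\lambda P_\lambda(n)\lambda^n,
\end{equation}
where $\lambda$ ranges over the eigenvalues and each $P_\lambda$ is a polynomial. By Lemma~\ref{lem:eigen} with $\ell=1$, every $\lambda\neq\beta$ satisfies $|\lambda|<\beta$. Applying this to $\Psi$ and to a tautology gives real polynomials $P_\Psi$ and $P$ with
\begin{equation}\label{eq:asymp}
|\F_n^\Psi|=(P_\Psi(n)+o(1))\beta^n\qquad\text{and}\qquad|\F_n|=(P(n)+o(1))\beta^n.
\end{equation}

We claim that $P\neq0$. Given states $q$ and $q'$ of $\A$, fix a word $x$ leading from the initial state to $q$ and a word $y$ leading from $q'$ to an accepting state. Then $(A^n)_{q,q'}\leq|\F_{n+|x|+|y|}|$. So $P=0$ would imply $\beta^{-n}A^n\to0$, which is impossible because $A$ has an eigenvalue of modulus $\beta$.

Let $\alpha n^c$ be the leading term of $P$. Then $\alpha>0$, since $|\F_n|\geq0$, and the third part follows. As $0\leq|\F_n^\Psi|\leq|\F_n|$, the degree of $P_\Psi$ is at most $c$. Hence $|\F_n^\Psi|/|\F_n|\to\alpha_\Psi/\alpha$, where $\alpha_\Psi$ is the coefficient of $n^c$ in $P_\Psi$. This proves the fifth part.
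\end{proof}

\subsection{The modular convergence law}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Let $\B$ be a complete automaton for the translation of $\Psi$, with state set $R$. Under any map $R\to R$, each orbit enters a cycle of length at most $|R|$ within $|R|$ steps. So Lemma~\ref{lem:eigen} applies with $m=\ell=|R|!$. Thus each $\lambda$ in~\eqref{eq:jordan} satisfies $|\lambda|<\beta$ or $\lambda^\ell=\beta^\ell$, and in the second case $(\lambda/\beta)^n$ depends only on $n$ modulo $\ell$. On each residue class, \eqref{eq:asymp} therefore holds for some polynomial $P_\Psi$, and the ratio converges as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} M.~H. Albert and M.~D. Atkinson. Simple permutations and pattern restricted permutations. \emph{Discrete Math.} 300 (2005), 1--15.

\bibitem{AABRV} M.~H. Albert, M.~D. Atkinson, M.~Bouvel, N.~Ru\v{s}kuc and V.~Vatter. Geometric grid classes of permutations. \emph{Trans. Amer. Math. Soc.} 365 (2013), 5859--5881.

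\bibitem{ABFN} M.~Albert, M.~Bouvel, V.~F\'eray and M.~Noy. A logical limit law for $231$-avoiding permutations. \emph{Discrete Math. Theor. Comput. Sci.} 26 (2024).

\bibitem{ARV} M.~H. Albert, N.~Ru\v{s}kuc and V.~Vatter. Inflations of geometric grid classes of permutations. \emph{Israel J. Math.} 205 (2015), 73--108.

\bibitem{BMN} M.~Bouvel, M.~Mishna and C.~Nicaud. Some families of trees arising in permutation analysis. arXiv:1609.09586.

\bibitem{Br} S.~Braunfeld. Decidability in geometric grid classes of permutations. \emph{Proc. Amer. Math. Soc.} 153 (2025), 987--1000.

\bibitem{BK} S.~Braunfeld and M.~Kukla. Logical limit laws for layered permutations and related structures. \emph{Enumer. Combin. Appl.} 2 (2022), Paper S4PP2.

\bibitem{FMRS} V.~Falgas-Ravry, K.~Markstr\"om, E.~R\"aty and F.~Skerman. On first-order limiting probabilities for small permutation classes. arXiv:2610.34328, 2026.

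\bibitem{FW} J.~Foy and A.~R. Woods. Probabilities of sentences about two linear orderings. In \emph{Feasible Mathematics}, Birkh\"auser, 1990, 181--193.

\bibitem{Ly} J.~F. Lynch. Convergence laws for random words. \emph{Australas. J. Combin.} 7 (1993), 145--156.

\bibitem{MR} K.~Markstr\"om and E.~R\"aty. Logical isomorphism and logical limit laws for small permutation classes and regular languages. arXiv:2610.22218, 2026.

\bibitem{Oz} A.~\"Ozdemir. First-order convergence for $321$-avoiding permutations. arXiv:2312.01749, 2023.

\bibitem{St} H.~Straubing. \emph{Finite Automata, Formal Logic, and Circuit Complexity}. Birkh\"auser, 1994.

\bibitem{V11} V.~Vatter. Small permutation classes. \emph{Proc. London Math. Soc.} 103 (2011), 879--921.

\bibitem{Wi} H.~Wielandt. Unzerlegbare, nicht negative Matrizen. \emph{Math. Z.} 52 (1950), 642--648.

\end{thebibliography}
\end{document}
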